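\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[boxed,linesnumbered,vlined]{algorithm2e}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\Emp}{\mathsf{Emp}}
\newcommand{\blocks}{\mathcal{B}}

\begin{document}
\title{Testing Junta Correlation Without Coordinate Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}
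\maketitle

\begin{abstract}
Tolerant junta testing is the task of estimating how well a function
$f:\bits^n\to\bits$ can be approximated by a function of $k$ of its variables.
De, Mossel and Neeman proved that $2^k\cdot\poly(k,1/\eps)$ queries suffice to
estimate the best correlation to within $\eps$, and to find a nearly optimal
$k$-junta up to a renaming of the coordinates. Their proof, like the later
improvements of the estimation bound, rests on a construction of oracles for
the influential coordinates of $f$.

We give a short proof of the full theorem with no such oracles. The algorithm
draws one random sample, groups the coordinates by their values on it, discards
the groups of small noisy influence, and returns the best fit to the sample on
what remains. The analysis needs only the Fourier expansion and the
inequalities of Markov and Hoeffding.
\end{abstract}

\section{Introduction}\label{sec:intro}

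A function $g:\bits^n\to\bits$ is a \emph{junta on} $T\subseteq[n]$ if $g(x)$
is determined by the bits $(x_i)_{i\in T}$, and it is a \emph{$k$-junta} if it
is a junta on a set of size at most $k$. The distance between two functions is
the fraction of inputs on which they differ. A tester for $k$-juntas queries an
unknown $f:\bits^n\to\bits$ and must tell apart the case that $f$ is a
$k$-junta from the case that it is $\eps$-far from all of them. Fischer
\emph{et al.}~\cite{FKRSS} discovered that the number of queries need not
depend on $n$, and Blais~\cite{Blais} brought it down to $O(k\log k+k/\eps)$.

\paragraph*{Tolerant testing}
Such a tester may reject a junta in which a small fraction of the values have
been corrupted. The following notion, due to Parnas, Ron and
Rubinfeld~\cite{PRR}, rules this out.

\begin{definition}
Let $0\le c_\ell<c_u<1/2$. A $(c_u,c_\ell)$-tolerant tester for $k$-juntas is
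an algorithm that, with probability at least $2/3$, accepts if $f$ is within
distance $c_\ell$ of some $k$-junta, and rejects if $f$ is at distance at least
$c_u$ from every $k$-junta.
\end{definition}

Blais \emph{et al.}~\cite{BCELR} gave such testers for $c_u>16c_\ell$. The
whole range of parameters was first covered by De, Mossel and
Neeman~\cite{DMN}. To state their result, write
\[
\Corr(g)=\E_{\bx}[f(\bx)g(\bx)],\qquad
\opt_k=\max\{\Corr(g): g\text{ is a $k$-junta}\},
\]
where $\bx$ is uniform on $\bits^n$. The distance from $f$ to the nearest
$k$-junta is then $(1-\opt_k)/2$. Throughout, $1\le k\le n$ and $0<\eps<1$. The
purpose of this paper is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.3]{DMN}}]\label{thm:main}
Given $k$, $\eps$ and oracle access to $f:\bits^n\to\bits$, one can make
$2^k\cdot\poly(k,1/\eps)$ queries and output a number $\widehat c$ and a
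function $h:\bits^k\to\bits$ such that, with probability at least $2/3$,
\begin{enumerate}
\item $|\widehat c-\opt_k|\le\eps$; and
\item there are distinct coordinates $i_1,\dots,i_k\in[n]$ with
$\big|\opt_k-\E_{\bx}[f(\bx)\,h(\bx_{i_1},\dots,\bx_{i_k})]\big|\le\eps$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For all $0\le c_\ell<c_u<1/2$, there is a $(c_u,c_\ell)$-tolerant tester for
$k$-juntas that makes $2^k\cdot\poly(k,1/(c_u-c_\ell))$ queries.
\end{corollary}
\begin{proof}
Take $\eps=(c_u-c_\ell)/2$ and accept if $\widehat c\ge1-c_u-c_\ell$. In the
close case $\opt_k$ is at least $2\eps$ above this threshold, and in the far
case it is at least $2\eps$ below it.
\end{proof}

The proof in~\cite{DMN} builds \emph{coordinate oracles}, which are procedures
that compute $x\mapsto\pm x_i$ for the influential coordinates $i$. Building
them takes random restrictions, an anti-concentration inequality, a cubic
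operator in the style of H{\aa}stad, and a dictatorship test, after which one
has to remove duplicates and control the errors of the oracles. For the first
item of Theorem~\ref{thm:main} and constant $\eps$, the query complexity has
since been lowered to $2^{\tilde O(\sqrt k)}$ by Iyer, Tal and
Whitmeyer~\cite{ITW} and (non-adaptively) by Nadimpalli and Patel~\cite{NP},
and then to $2^{\tilde O(k^{1/3})}$ by Chen, Patel and Servedio~\cite{CPS}.
All three papers start from the oracles of~\cite{DMN}. Bao
\emph{et al.}~\cite{BLYYZ} have a simpler way to remove the dependence on $n$,
but it uses quantum queries.

Our proof uses none of these tools. It consists of four short lemmas, and it
gives the bound $O(2^kk^5\eps^{-8}\log^2(2/\eps))$. We do not improve on the
subexponential estimation bounds above. Our algorithm is adaptive, as
Theorem~\ref{thm:main} allows, whereas the algorithm of~\cite{DMN} can be run
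non-adaptively.

The same method also recovers the second theorem of~\cite{DMN}, which was
strengthened in~\cite{ITW}. We prove it in Section~\ref{sec:gap}, which plays
no part in the proof of Theorem~\ref{thm:main}.

\begin{theorem}[{\cite[Theorem 1.5]{DMN}}]\label{thm:gap}
Let $k'=\lfloor k^2/\eps^2\rfloor$. With $\poly(k,1/\eps)$ queries to $f$, one
can output a number that lies in $[\opt_k-\eps,\ \opt_{k'}+\eps]$ with
probability at least $2/3$.
\end{theorem}

\subsection{Overview of techniques}\label{sec:overview}

Draw $N=2^k\cdot\poly(k,1/\eps)$ random points and query $f$ on them. We cannot
simply return the junta that fits this sample best: when $n$ is huge, some
irrelevant coordinate will match all $N$ labels by chance. We deal with this in
three steps.

\begin{enumerate}
\item Give each coordinate a \emph{mass}, namely its noisy influence on $f$.
The total mass is at most $k$, and some nearly optimal junta uses only
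coordinates of large mass (Section~\ref{sec:prelim}).

\item Start with the single block $[n]$. For each sample point in turn, split
every block in two according to the bits of that point, and discard the pieces
of small noisy influence. Few blocks are alive at any time, and no coordinate
of large mass is ever lost (Section~\ref{sec:blocks}).

\item Pick an \emph{arbitrary} coordinate from each surviving block, and return
the best fit on these coordinates. The ones we pick may well be irrelevant to
$f$, but on the sample they are identical to every other member of their
blocks. By Markov's inequality, the sets of coordinates on which the sample is
misleading have tiny total weight, so they cannot exhaust a product of blocks
of large mass. Hence the fit that we observe is nearly attained by \emph{some}
choice of coordinates from the same blocks (Section~\ref{sec:main}).
\end{enumerate}

\paragraph*{Origins of the ideas}
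The closest earlier algorithm is that of Blais and Bommireddi~\cite{BB}. They
also draw the sample first, partition the coordinates by their values on it,
and select parts by estimating influences. Their aim is to find the parts that
hold the variables of a junta \emph{close} to $f$. Their work belongs to the
line of testing by implicit learning~\cite{DLMORSW,CGM}. The split-and-discard
search is that of Goldreich and Levin~\cite{GL} and Kushilevitz and
Mansour~\cite{KM}, applied here to sets of coordinates; Wimmer and
Yoshida~\cite{WY} use an implicit sieve for Fourier characters. Influences of
sets appear in~\cite{FKRSS}, and noisy influences are standard~\cite{OD}.
Lemma~\ref{lem:heavy} is a version of~\cite[Claim 3.8]{DMN} (see
also~\cite{ITW}), and Lemma~\ref{lem:good} is a weighted union bound in the
spirit of PAC-Bayesian analysis~\cite{McA}. What we add is the observation that
noisy influence can both guide the search and weight the union bound. This
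handles every $f$, however far from a junta, with no need to isolate a
coordinate.

\section{Preliminaries}\label{sec:prelim}

We use Hoeffding's inequality in the following form: the average of $m$
i.i.d.\ random variables with values in $[-b,b]$ differs from its mean by more
than $\gamma$ with probability at most $2e^{-\gamma^2m/(2b^2)}$.

Write $f=\sum_{S\subseteq[n]}\widehat f(S)\chi_S$, where
$\chi_S(x)=\prod_{i\in S}x_i$ and $\sum_S\widehat f(S)^2=1$. Averaging $f$ over
the coordinates outside a set $U$ gives
$f_U=\sum_{S\subseteq U}\widehat f(S)\chi_S$. Every junta $g$ on $U$ has
$\Corr(g)=\E[f_Ug]$, so the best correlation of a junta on $U$ is $\E|f_U|$,
attained by $\sgn(f_U)$ (with $\sgn(0)=1$). For $T\subseteq U$, the
Cauchy--Schwarz inequality and Parseval's identity give
\begin{equation}\label{eq:drop}
\E|f_U|-\E|f_T|\ \le\ \|f_U-f_T\|_2\ =\
\Big(\sum_{S\subseteq U,\ S\not\subseteq T}\widehat f(S)^2\Big)^{1/2}.
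\end{equation}

\begin{definition}
The \emph{noisy influence} of a set $A\subseteq[n]$ is
\[
W(A)=\sum_{S:\ S\cap A\neq\emptyset}e^{1-|S|/k}\,\widehat f(S)^2 .
\]
The \emph{mass} of a coordinate $i$ is $w_i=W(\{i\})$, and the mass of $A$ is
$w(A)=\sum_{i\in A}w_i$.
\end{definition}

\begin{lemma}\label{lem:influence}
For all $i\in A\subseteq[n]$ we have $w_i\le W(A)\le w(A)\le k$. Given $A$, one
can estimate $W(A)$ to within $\gamma\in(0,1)$, with failure probability at
most $\delta$, using $O(\gamma^{-2}\log(2/\delta))$ queries.
\end{lemma}
\begin{proof}
The first two inequalities hold term by term. Since $te^{1-t}\le1$ for
$t\ge0$,
\[
w(A)\le w([n])=\sum_S|S|\,e^{1-|S|/k}\,\widehat f(S)^2\le k.
\]
Let $\bx$ be uniform. Obtain $\by$ from $\bx$ by resampling each bit
independently with probability $1-e^{-1/k}$, and obtain $\bz$ from $\by$ by
resampling all the bits in $A$. Expanding $f$ gives
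\[
\E[f(\bx)f(\by)]=\sum_Se^{-|S|/k}\widehat f(S)^2,\qquad
\E[f(\bx)f(\bz)]=\sum_{S:\ S\cap A=\emptyset}e^{-|S|/k}\widehat f(S)^2 .
\]
So $W(A)$ is the mean of the bounded random variable
$e\cdot f(\bx)(f(\by)-f(\bz))$, which costs three queries to sample. Now apply
Hoeffding's inequality.
\end{proof}

\begin{lemma}\label{lem:heavy}
For every $\theta>0$ there are a set $T$ of at most $k$ coordinates, each of
mass at least $\theta$, and a junta $g^*$ on $T$ with
$\Corr(g^*)\ge\opt_k-\sqrt{k\theta}$.
\end{lemma}
\begin{proof}
Choose $J$ with $|J|\le k$ and $\E|f_J|=\opt_k$. Let
$T=\{i\in J:w_i\ge\theta\}$ and $g^*=\sgn(f_T)$. If $S\subseteq J$ and
$S\not\subseteq T$, then $S$ meets $J\setminus T$ and $e^{1-|S|/k}\ge1$. Hence
\eqref{eq:drop} and Lemma~\ref{lem:influence} give
\[
\opt_k-\Corr(g^*)=\E|f_J|-\E|f_T|\le\sqrt{W(J\setminus T)}
\le\sqrt{w(J\setminus T)}\le\sqrt{k\theta}.\qedhere
\]
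\end{proof}

\section{Construction of coordinate blocks}\label{sec:blocks}

The following routine takes $N\ge1$ arbitrary points and returns explicit
subsets of $[n]$, which we call blocks.

\medskip
\begin{algorithm}[H]
\KwIn{$f$, $k$, points $x^{(1)},\dots,x^{(N)}\in\bits^n$, a threshold $\tau\in(0,1]$}
\KwOut{a family $\blocks$ of disjoint subsets of $[n]$}
Set $\blocks=\{[n]\}$\;
\For{$t=1$ \KwTo $N$}{
  Split each $A\in\blocks$ into $\{i\in A:x^{(t)}_i=1\}$ and $\{i\in A:x^{(t)}_i=-1\}$\;
  Estimate $W$ on each nonempty piece to within $\tau/2$, with failure probability $\tau/(12kN)$\;
  Let $\blocks$ consist of the pieces whose estimate is at least $3\tau/2$\;
  If $|\blocks|>k/\tau$, set $\blocks=\emptyset$\nllabel{line:cap}\;
}
\Return{$\blocks$}
\caption{\textsf{Sieve}}
\end{algorithm}

\begin{lemma}\label{lem:sieve}
\textsf{Sieve} makes $O(kN\tau^{-3}\log(2kN/\tau))$ queries. For any input
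points, its output satisfies the following with probability at least $5/6$.
\begin{enumerate}
\item[(a)] Any two coordinates $i,j$ in the same block have
$x^{(t)}_i=x^{(t)}_j$ for all $t$.
\item[(b)] Every block has mass at least $\tau$.
\item[(c)] Every coordinate of mass at least $2\tau$ lies in some block.
\end{enumerate}
\end{lemma}
\begin{proof}
Each round starts with at most $k/\tau$ blocks, so at most $2kN/\tau$ estimates
are made. With Lemma~\ref{lem:influence}, this gives the query bound. Each
estimate uses fresh randomness, so all of them are accurate with probability at
least $5/6$. Assume that they are.

Item~(a) holds by construction. A piece $A$ that is kept has
$w(A)\ge W(A)\ge\tau$, which is~(b). As the pieces are disjoint and the total
mass is at most $k$, line~\ref{line:cap} never takes effect. A piece $A$ that
contains a coordinate $i$ of mass at least $2\tau$ has $W(A)\ge w_i\ge2\tau$.
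It is therefore kept, which gives~(c).
\end{proof}

\section{Description of \textsf{Sieve-and-fit}}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Set
\[
\eta=\frac\eps3,\qquad\tau=\frac{\eta^2}{2k},\qquad
N=\Big\lceil\frac2{\eta^2}\Big(2^k+k+k\ln\frac1\tau+3\Big)\Big\rceil .
\]
The \emph{sample} consists of independent uniform points
$\bx^{(1)},\dots,\bx^{(N)}\in\bits^n$, and the empirical correlation of $g$ is
$\Emp(g)=\frac1N\sum_{t}f(\bx^{(t)})g(\bx^{(t)})$. Call a set $T$ of at most
$k$ coordinates \emph{good} if $|\Emp(g)-\Corr(g)|\le\eta$ for every junta $g$
on $T$, and \emph{bad} otherwise. The next lemma takes the place of a union
bound over all such $T$, which would make $N$ depend on $n$.

\begin{lemma}\label{lem:good}
With probability at least $5/6$, the sample has the following property. For all
$0\le r\le k$ and all disjoint sets $A_1,\dots,A_r\subseteq[n]$, each of mass at
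least $\tau$, there are $i_1\in A_1,\dots,i_r\in A_r$ such that
$\{i_1,\dots,i_r\}$ is good.
\end{lemma}
\begin{proof}
There are at most $2^{2^k}$ juntas on a fixed set $T$ of size at most $k$. By
Hoeffding's inequality and the choice of $N$, the probability that $T$ is bad
is at most $p=2^{2^k}\cdot2e^{-\eta^2N/2}\le e^{-k}\tau^k/6$. Let
$Z=\sum_{T\text{ bad}}\prod_{i\in T}w_i$. Then
\[
\E[Z]\ \le\ p\sum_{T\subseteq[n]}\prod_{i\in T}w_i
\ =\ p\prod_{i=1}^n(1+w_i)\ \le\ p\,e^k\ \le\ \frac{\tau^k}6 ,
\]
so by Markov's inequality $Z<\tau^k$ with probability at least $5/6$. On the
other hand, if every choice of $i_1\in A_1,\dots,i_r\in A_r$ gives a bad set,
then $Z\ge w(A_1)\cdots w(A_r)\ge\tau^k$.
\end{proof}

\begin{algorithm}[H]
\KwIn{$f$, $k$, $\eps$}
\KwOut{a number $\widehat c$ and a function $h:\bits^k\to\bits$}
Draw the sample $\bx^{(1)},\dots,\bx^{(N)}$ and query $f$ on it\;
Run \textsf{Sieve} on the sample with threshold $\tau$, and pick an arbitrary
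representative from each block\;
Among all juntas on at most $k$ representatives (constants included), find one
that maximizes $\Emp$. Write it as $h(x_{a_1},\dots,x_{a_r})$, where $r\le k$
and $a_1,\dots,a_r$ are distinct representatives\nllabel{line:fit}\;
\Return{\textup{the maximum value $\widehat c$, and $h$ as a function of $k$ bits that ignores the last $k-r$}}
\caption{\textsf{Sieve-and-fit}}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the first two lines make queries. Since
$N=O(2^k\eps^{-2}\log(2/\eps))$ and $\tau=\eps^2/(18k)$, Lemma~\ref{lem:sieve}
bounds their number by $O(2^kk^5\eps^{-8}\log^2(2/\eps))$. With probability at
least $2/3$, the conclusions of Lemmas~\ref{lem:sieve} and~\ref{lem:good} both
hold, and we assume that they do. By Lemma~\ref{lem:sieve}(a), \emph{replacing
a variable of a junta by another variable from the same block does not change
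$\Emp$}. We use this once in each direction.

First take $T$ and $g^*$ from Lemma~\ref{lem:heavy} with $\theta=2\tau$, so
that $\Corr(g^*)\ge\opt_k-\eta$. Lemma~\ref{lem:good}, applied to the
singletons $\{i\}$ with $i\in T$, shows that $T$ is good. Thus
$\Emp(g^*)\ge\opt_k-2\eta$. By Lemma~\ref{lem:sieve}(c), each $i\in T$ lies in
a block. Replacing each variable of $g^*$ by the representative of its block
gives one of the candidates of line~\ref{line:fit} (it does no harm if two
variables get the same representative). Hence $\widehat c\ge\opt_k-2\eta$.

Next let $A_1,\dots,A_r$ be the blocks containing $a_1,\dots,a_r$. They are
disjoint, and by Lemma~\ref{lem:sieve}(b) each has mass at least $\tau$. So
Lemma~\ref{lem:good} provides a good set $\{i_1,\dots,i_r\}$ with $i_j\in A_j$.
The junta $g(x)=h(x_{i_1},\dots,x_{i_r})$ has $\Emp(g)=\widehat c$, and
therefore
\[
\opt_k-2\eta\ \le\ \widehat c\ \le\ \Corr(g)+\eta\ \le\ \opt_k+\eta .
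\]
It follows that $|\widehat c-\opt_k|\le\eps$ and
$0\le\opt_k-\Corr(g)\le3\eta=\eps$. Extending $i_1,\dots,i_r$ in any way to $k$
distinct coordinates finishes the proof.
\end{proof}

\section{A gap tester with polynomially many queries}\label{sec:gap}

For Theorem~\ref{thm:gap} we run \textsf{Sieve} on a much shorter sample and
keep the surviving blocks whole.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For $k=1$ this follows from Theorem~\ref{thm:main}, so let $k\ge2$. Put
$\tau=9\eps^2/(8k)$, and let $N=O(\log(k/\eps))$ be the least integer with
$9k2^{-N}/\tau\le\eps^2/192$. Run \textsf{Sieve} with threshold $\tau$ on $N$
independent uniform points, at a cost of $\poly(k,1/\eps)$ queries, and let $U$
be the union of the blocks. We claim that with probability at least $3/4$,
\begin{equation}\label{eq:gap}
\opt_k-\tfrac32\eps\ \le\ \E|f_U|\ \le\ \opt_{k'}+\tfrac14\eps .
\end{equation}

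Let $H=\{i:w_i\ge8\tau/9\}$, so that $|H|\le k'$. Partition $[n]$ into classes
of coordinates that agree on all $N$ points, and let $V$ be the union of the
classes of mass at least $\tau$. Fix $i\notin H$. The other members of its
class have expected mass at most $k2^{-N}$, and $i\in V$ requires their mass to
exceed $\tau/9$. So $\Pr[i\in V]\le\eps^2/192$ by Markov's inequality. Hence
\[
D=\sum_{S\subseteq V,\ S\not\subseteq H}\widehat f(S)^2
\]
has mean at most $\eps^2/192$, and $D\le\eps^2/16$ with probability at least
$11/12$. Assume this bound and the conclusion of Lemma~\ref{lem:sieve}; they
hold together with probability at least $3/4$. Then $U\subseteq V$, and
\eqref{eq:drop} gives
$\E|f_U|\le\E|f_{U\cap H}|+\sqrt D\le\opt_{k'}+\eps/4$. Also, $U$ contains the
set $T$ of Lemma~\ref{lem:heavy} for $\theta=2\tau$, so
$\E|f_U|\ge\opt_k-\sqrt{2k\tau}=\opt_k-3\eps/2$. This proves~\eqref{eq:gap}.

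The algorithm knows $U$, so it can estimate $\E|f_U|$ directly. Fix the bits in
$U$ at random, average $f$ over $m$ random settings of the other bits, and take
the absolute value. The result lies in $[0,1]$, and its mean is within
$m^{-1/2}$ of $\E|f_U|$. For a suitable $m=O(\eps^{-2})$, the average of $m$
independent repetitions is thus within $\eps/8$ of $\E|f_U|$ with probability
at least $11/12$. Output this average plus $5\eps/8$. By~\eqref{eq:gap}, the
output lies in $[\opt_k-\eps,\ \opt_{k'}+\eps]$ with probability at least
$2/3$.
\end{proof}

\end{document}
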